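\documentclass[12pt]{amsart}

\usepackage{latexsym,amsthm,amsfonts,amssymb,amsmath}
\newcommand{\BA}{{\mathbb {A}}}
\newcommand{\BC}{{\mathbb {C}}}
\newcommand{\BQ}{{\mathbb {Q}}}
\newcommand{\BZ}{{\mathbb {Z}}}
\newcommand{\CE}{{\mathcal {E}}}
\newcommand{\CF}{{\mathcal {F}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Ind}{{\mathrm{Ind}}}
\newcommand{\Res}{{\mathrm{Res}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\bff}{{\mathbf{f}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}
\numberwithin{equation}{section}

\title[The Siegel-Weil formula for Speh kernels]{The regularized Siegel-Weil formula for Speh kernels:\\ the first and second term identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

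\section{The Siegel-Weil type formula of Ginzburg and Soudry: background and conjecture}

In this paper, we settle the conjectural Siegel-Weil formula of Ginzburg and Soudry \cite{GS22}, in which theta series are replaced by residues of Eisenstein series induced from Speh representations. They regularized the kernel integral and showed that it is a non-Siegel Eisenstein series. They conjectured that its leading term is a value, or a residue, of a Siegel Eisenstein series. We prove such an identity for all ranks, with explicit constants, together with a second term identity. At non-negative points, this is the conjecture as stated. At negative points, we show that the conjecture is false in general for the standard sections used in \cite{GS22}, and we determine exactly the sections for which the identity holds.

\subsection{The classical formula.}
The Siegel-Weil formula identifies the integral of a theta series over an orthogonal group with a value of a Siegel Eisenstein series. When the integral diverges, Kudla and Rallis \cite{KR94} regularize it and insert an auxiliary Eisenstein series. The result has a simple pole in one range and a double pole in the other. Their first term identity says that the leading coefficient is half of a value of the Siegel Eisenstein series in the first range, and a residue of this series in the second. Ichino \cite{Ic01} carried out the regularization with a Hecke operator. Gan, Qiu and Takeda \cite{GQT14} compared the next Laurent coefficients; this is the second term identity. Our identities have the same shape.

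\subsection{Notation.}
Let $F$ be a number field, $\BA$ its ring of adeles and $\psi$ a nontrivial character of $F\backslash\BA$. We write $[G]=G(F)\backslash G(\BA)$, $|g|=|\det g|$, and $[\GL_r]^1$ for the part of $[\GL_r]$ where $|g|=1$. Positive real numbers are embedded in $\BA^*$ at the archimedean places, so that $|t|=t$.

Put $G_k=\Sp_{4k}$, in the matrix form of \cite{GS22}, with standard maximal compact subgroup $K_k$. The standard parabolic subgroup with Levi part $\GL_r\times\Sp_{4k-2r}$ is $Q_r$, its unipotent radical is $U_r$, and $\hat g=\diag(g,I,g^*)$ for $g\in\GL_r$. In general linear groups, $P_{r_1,r_2,\dots}$ is a standard parabolic subgroup, with unipotent radical $V_{r_1,r_2,\dots}$. A unipotent group as a superscript denotes the constant term along it. Induction is normalized.

Throughout, $\tau$ is an irreducible, cuspidal, automorphic representation of $\GL_2(\BA)$ with trivial central character and $L(\frac12,\tau)\ne0$. Let $\Delta_k=\Delta(\tau,k)$ be the Speh representation of $\GL_{2k}(\BA)$, and
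$$
\rho_k(s)=\Ind_{Q_{2k}(\BA)}^{G_k(\BA)}\Delta_k|\cdot|^s .
$$
Sections are $K_k$-finite and are viewed as scalar valued functions. A holomorphic section need only be defined near the point under discussion. A section is \emph{standard} if its restriction to $K_k$ does not depend on $s$. We write $E(f_s)$ for the Eisenstein series and $M(s):\rho_k(s)\to\rho_k(-s)$ for the unnormalized intertwining operator. The residues $\Res_{s=k/2}E(f_s)$ generate a representation $\Theta_k$ of $G_k(\BA)$; $\Theta_0$ is trivial.

Fix $\ell,m\ge1$ and put
$$
G=G_\ell,\quad H=G_m,\quad N=m+\ell,\quad b=m-\ell,\quad s_0=\ell-\tfrac m2 .
$$
We embed $G\times H$ in $G_N$ with $H$ as the middle block. Let $e_1,\dots,e_{2N}$ be the first $2N$ standard basis vectors. For $Y\subset\{1,\dots,2N\}$ and an automorphic form $\phi$ on $G_N$ or on $\GL_{2N}$, let $\phi^Y$ be its constant term along the unipotent radical of the stabilizer of $\mathrm{Span}\{e_i:i\in Y\}$. Put
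$$
X_k=\{2\ell+1,\dots,2\ell+2k\},\qquad X=X_m .
$$
Thus $X$ indexes the standard Lagrangian subspace for $H$. The quotients $[V]$, for $V$ unipotent, and the groups $K_k$ have volume one. On $G(\BA)$ we use the measure $|g|^{-2\ell-1}du\,dg\,dk$ in the coordinates $u\hat gk$, where $dg$ is the product of a Haar measure on $\GL_{2\ell}(\BA)^1$ and $d^\times|g|$.

\subsection{The regularized integral and the conjecture.}\label{sec reg}
Let $\theta\in\Theta_N$ be a smooth, $K_\ell\times K_m$-finite vector. Let $f_s$ be a holomorphic section of $\rho_\ell(s)$, and $\varphi=\Res_{s=\ell/2}E(f_s)\in\Theta_\ell$. The kernel integral is
\begin{equation}\label{I}
I(\theta,\varphi)(h)=\int_{[G]}\theta(g,h)\varphi(g)\,dg .
\end{equation}
We recall its regularization for $\ell\le m$. All references to \cite{GS22} follow the numbering of the arXiv version. Take a finite place $v$ where all data are unramified, with uniformizer $p_v$ and residue field of order $q_v$. Write $\tau_v=\chi\times\chi^{-1}$; then $q_v^{-1/2}<|\chi(p_v)|<q_v^{1/2}$. The regularizing operator acts on $\theta$ as the element $\eta$ of the spherical Hecke algebra of $G(F_v)$ whose Satake transform is a nonzero constant times
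\begin{equation}\label{eta}
\prod_{i=1}^{2\ell}(Z_i-z_0)(Z_i^{-1}-z_0),\qquad z_0=\chi(p_v)q_v^{-b-\frac12}
\end{equation}
(\cite{GS22}, Theorem 3.2 and (3.20)). The function $(\eta*\theta)(g,h)$ is rapidly decreasing in $g$. Let $P(s)$ be the eigenvalue of $\eta$ on the spherical vector of $\rho_\ell(s)_v$. Then $P(\frac\ell2)\ne0$ if $m\ge2\ell$. Define
$$
\CE(\theta,f_s)(h)=\frac1{P(s)}\int_{[G]}(\eta*\theta)(g,h)E(f_s)(g)\,dg=\sum_iB_i(\theta,f)(h)\Big(s-\frac\ell2\Big)^i .
$$
The main result of \cite{GS22} (Theorems 2.4 and 6.1) is that
\begin{equation}\label{GS}
\CE(\theta,f_s)=E(\CF(\theta,f_s)),
\end{equation}
where $\CF(\theta,f_s)$ is a meromorphic section of
$$
\pi_{\ell,b}(s)=\Ind_{Q_{2\ell}(\BA)}^{H(\BA)}\Delta_\ell|\cdot|^s\otimes\Theta_b .
$$
For $\mathrm{Re}(s)$ large, it is given by the absolutely convergent integral
\begin{gather}\label{F}
\CF(\theta,f_s)(h)=\int_{U_{2\ell}(\BA)\backslash G(\BA)}\theta^\psi(g,h)f_s(g)\,dg,\\
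\theta^\psi(x)=\int_{[M_{2\ell}]}\theta^{U_{4\ell}}\Big(\widehat{\begin{pmatrix}I&y\\&I\end{pmatrix}}x\Big)\psi^{-1}(\tr\, y)\,dy.\notag
\end{gather}
The pole at $s=\frac\ell2$ has order at most one if $m\ge2\ell$, and at most two otherwise.

The Siegel-Weil section of \cite{GS22} is, after conjugating back by the Weyl element used there,
$$
\Phi(\theta,\varphi)(h)=\int_{[G]}\theta^X(g,h)\varphi(g)\,dg .
$$
It makes sense for all $\ell,m$ and lies in $\rho_m(s_0)$, by Proposition \ref{const} below. It is not identically zero, since $\theta^X(\cdot,h)\in\Theta_\ell$ and $\Theta_\ell$ is stable under complex conjugation. For $\Phi\in\rho_m(s_0)$, the standard section through $\Phi$ is $\Phi_s(h)=a(h)^{s-s_0}\Phi(h)$, where $a(u\hat gk)=|g|$.

\begin{conj}[\cite{GS22}, Conjecture 2.5]\label{conj}
Let $m$ be even, $1\le\ell\le m$ and $\Phi=\Phi(\theta,\varphi)$.\\
1. If $\ell\le\frac m2$, then $E(\Phi_s)$ is holomorphic at $s_0$, and its value there is $B_{-1}(\theta,f)$, up to a constant.\\
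2. If $\ell>\frac m2$, then $\Res_{s=s_0}E(\Phi_s)$ is $B_{-2}(\theta,f)$, up to a constant.
\end{conj}

\subsection{Related work.}
The closest later work known to us is \cite{GS26}, where Ginzburg and Soudry identify residues of Eisenstein series on general linear groups, induced from two Speh representations, with values of similar series. It does not concern symplectic groups or the kernel integral. We use their theorems in \cite{GS25} on the poles and zeros of these series. The idea of obtaining first term identities by comparing residues of a larger Eisenstein series, as in Section \ref{sec two}, is found in the work of Ikeda \cite{Ik96} and Jiang \cite{J98}. The induction in Section \ref{sec siegel} is modelled on that of Jiang, Liu and Zhang \cite{JLZ13}, and Proposition \ref{tate} is a version of Tate's argument.

\subsection{Known facts.}
We use the functional equations of Eisenstein series induced from arbitrary automorphic forms, the formula for their constant terms, and the fact that their singularities lie on root hyperplanes (\cite{BL24}, Theorem 2.3 and Lemma 6.10). We also need the following four statements.

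\begin{prop}[\cite{MW89}; \cite{GS22}, Propositions 1.5, 1.13]\label{const}
The representations $\Delta_k$ and $\Theta_k$ are irreducible and square-integrable (modulo the center). Their constant terms along $V_{r,2k-r}$ and $U_r$ vanish for $r$ odd. For $r=2j$, the constant terms embed them, respectively, in
$$
\Delta_j|\cdot|^{-\frac{k-j}2}\times\Delta_{k-j}|\cdot|^{\frac j2},\qquad \Ind\big(\Delta_j|\cdot|^{-k+\frac j2}\otimes\Theta_{k-j}\big).
$$
\end{prop}

\begin{prop}[\cite{JL13}; \cite{GGS17}, Theorem C]\label{orbit}
The top nilpotent orbit of $\Delta_k$ is $(2^k)$. In particular, its Fourier coefficient along $V_{k,k}$ with respect to $\psi\circ\tr$ is nonzero. Its Fourier coefficient along $V_{r_1,r_2,r_3}$ with respect to $\psi(\tr(y_{12}D_1)+\tr(y_{23}D_2))$ is zero if $D_2D_1\ne0$.
\end{prop}

\begin{prop}[\cite{JLZ13}, Theorem 6.2; \cite{MW95}, IV.3.12, VI.2.1]\label{poles}
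For holomorphic sections of $\rho_k(s)$, the series $E(f_s)$ has at most simple poles at real $s>0$, and none at $s>\frac k2$. Both $E(f_s)$ and $M(s)$ are holomorphic at $s=0$.
\end{prop}

Let $L(z)$ be the complete $L$-function $L(z,\tau\times\tau)$. Its poles are simple and lie at $0$ and $1$, and it has no zeros for $\mathrm{Re}(z)\ge1$.

\begin{prop}\label{GL}
Let $E^{\GL}$ and $M^{\GL}$ be the Eisenstein series and the intertwining operator attached to $\Delta_p|\cdot|^s\times\Delta_q|\cdot|^t$, and put $z=s-t$.\\
1. We have
$$
M^{\GL}=\epsilon(z)\prod_{j=0}^{\min(p,q)-1}\frac{L(\frac{p+q}2-j-z)}{L(\frac{p+q}2-j+z)}\cdot\mathcal N(z),
$$
where $\epsilon$ is an exponential. The normalized operator $\mathcal N(z)$ is holomorphic for $\mathrm{Re}(z)\ge0$. It is holomorphic and invertible at the points $z\in\frac{p-q}2+\BZ$ with $|z|\le\frac{|p-q|}2$.\\
2. At $z=\frac{p+q}2$, the series $E^{\GL}$ has a simple pole, with residue in a twist of $\Delta_{p+q}$. At $z=\frac{p-q}2$, it is holomorphic if $p>q$, and it vanishes if $p\le q$.
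\end{prop}

\begin{proof}
The local normalized operators are holomorphic and nonzero for $\mathrm{Re}(z)\ge0$ by \cite{MW89}, I.10. At the indicated points the two segments are nested, so the local induced representations are irreducible (\cite{MW89}, I.6.3, I.9). Since $\mathcal N(-z)$, for the reverse order, is the inverse of $\mathcal N(z)$, part 1 follows. Part 2 is contained in \cite{MW89} and \cite{GS25}, Theorems 1.1 and 1.2, except for the vanishing when $p<q$. In that case $M^{\GL}$ vanishes at $z=\frac{p-q}2$ by part 1, and we apply the functional equation.
\end{proof}

\section{Statement of the main theorems}

We do not assume that $m$ is even. When $s_0<0$, we call a holomorphic section $\Psi_s$ of $\rho_m(s)$ \emph{admissible} if $M(s)\Psi_s$ is holomorphic and vanishes at $s_0$.

\begin{thm}[The first term identity]\label{main}
Let $\ell,m\ge1$, and let $\Psi_s$ be a holomorphic section of $\rho_m(s)$ with $\Psi_{s_0}=\Phi(\theta,\varphi)$.\\
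1. If $\ell>m$, then the integral \eqref{I} converges absolutely, and
$$I(\theta,\varphi)=E(\Psi_s)\big|_{s=s_0}.$$
2. If $\frac m2<\ell\le m$, then
$$B_{-2}(\theta,f)=\Res_{s=s_0}E(\Psi_s).$$
3. If $\ell=\frac m2$, then
$$2B_{-1}(\theta,f)=E(\Psi_s)\big|_{s=0}.$$
4. If $\ell<\frac m2$, then $\Psi_s$ can be chosen to be admissible. For every admissible choice, $E(\Psi_s)$ is holomorphic at $s_0$, and
$$
2B_{-1}(\theta,f)=E(\Psi_s)\big|_{s=s_0}=\Res_{s=-s_0}E(\Psi^*_s),
$$
where $\Psi^*_s=(s+s_0)^{-1}M(-s)\Psi_{-s}$ is holomorphic at $-s_0$. Conversely, if $E(\Psi_s)$ is holomorphic at $s_0$ and its value is a multiple of $B_{-1}(\theta,f)$, then $\Psi_s$ is admissible.

In each case, the two sides are nonzero for some choice of data.
\end{thm}

Parts 2 and 3 prove Conjecture \ref{conj} for $\ell\ge\frac m2$. Part 4 proves the regularized form of Conjecture 1.8 of \cite{GS22}, which asks only for some section. The next theorem shows that the standard section need not be admissible.

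\begin{thm}\label{counter}
Let $m\ge2\ell+2$. Let $\Sigma$ be a nonempty set of finite places at which $\tau_v$ is the twist of the Steinberg representation by a character $\omega_v$. If $\ell=1$, assume that all these $\omega_v$ are nontrivial. Then there are $\theta,\varphi$ such that, for $\Phi=\Phi(\theta,\varphi)$, the order of $M(s)\Phi_s$ at $s_0$ is at most $1-|\Sigma|$.

For these data, either $E(\Phi_s)$ has a pole at $s_0$, or its value is not proportional to $B_{-1}(\theta,f)$. If $|\Sigma|\ge2$, it has a pole of order at least $|\Sigma|-1$.
\end{thm}

For example, let $F=\BQ$, and let $\tau$ correspond to the elliptic curves of conductor $14$. Then $L(\frac12,\tau)\neq0$, the components $\tau_2,\tau_7$ are twists of the Steinberg representation, and $\omega_2\ne1$. Hence Conjecture \ref{conj}(1) fails for every even $m$ and every $1\le\ell<\frac m2$. When $\ell\geq2$, even its holomorphy assertion fails.

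\begin{thm}[The second term identity]\label{second}
Let $\frac m2<\ell\le m$ and $\Phi=\Phi(\theta,\varphi)$. Let $A_0(\Phi)$ be the coefficient of $(s-s_0)^0$ in the Laurent expansion of $E(\Phi_s)$. Let $\mathcal R$ be the space of residues at $s_0$ of the Eisenstein series of all holomorphic sections of $\rho_m(s)$.\\
1. If $\ell=m$, then $A_0(\Phi)\equiv B_{-1}(\theta,f)$ modulo $\mathcal R$. The forms $B_{-2}(\theta,f)$ span the $K_m$-finite part of $\Theta_m$.\\
2. If $\ell<m$, there are finitely many data $(\theta'_j,f'_j)$ for the complementary pair $(m-\ell,m)$ such that
\begin{align*}
B_{-2}(\theta,f)&=\sum_jB_{-1}(\theta'_j,f'_j),\\
A_0(\Phi)&\equiv B_{-1}(\theta,f)-\sum_jB_0(\theta'_j,f'_j)\pmod{\mathcal R}.
\end{align*}
The forms $B_{-2}$ of the pair $(\ell,m)$ and the forms $B_{-1}$ of the pair $(m-\ell,m)$ span the same nonzero space.
\end{thm}

We do not treat the extension to $\GL_{2d}$, $d>1$, or the multiplicative property of the kernels (Conjectures 1.12 and 1.10 of \cite{GS22}).

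The proof of Theorem \ref{main} has two main steps. In Section \ref{sec two}, we relate the Eisenstein series of an arbitrary section of $\pi_{\ell,b}(s)$ to a Siegel Eisenstein series. In Sections \ref{sec growth} and \ref{sec section}, we show that for the section $\CF(\theta,f_s)$, the resulting element of $\rho_m(s_0)$ is $\Phi(\theta,\varphi)$.

\section{Siegel Eisenstein series and their intertwining operators}\label{sec siegel}

Let $1\le k\le m$. For $t>0$, put $\hat t=\diag(tI_{2k},I,t^{-1}I_{2k})\in H(\BA)$. We say that a function has \emph{exponent} $e$ if left translation by $\hat t$ multiplies it by $\delta_{Q_{2k}}^{1/2}(\hat t)t^{2e}$.

The representation $\Delta_m|\cdot|^s$ embeds in $\tau|\cdot|^{x_1}\times\dots\times\tau|\cdot|^{x_m}$, where $x_i=s-\frac{m+1}2+i$. The constant term formula gives
\begin{equation}\label{CT}
E(f_s)^{U_{2k}}=\sum_{j=0}^kE_j(f_s).
\end{equation}
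In the $j$-th term, $x_1,\dots,x_{k-j}$ and $-x_m,\dots,-x_{m-j+1}$ are placed in the factor $\GL_{2k}$. Its exponent is therefore
\begin{equation}\label{exp}
k\Big(s-\frac{m-k}2\Big)-j(2s+k-j).
\end{equation}
For $k<m$, the restriction of $E_j(f_s)$ to $G_{m-k}(\BA)$ is the Eisenstein series of a meromorphic section of $\rho_{m-k}(s+\frac k2-j)$. For $j=0$, this section is a constant term of $f_s$, and is holomorphic if $f_s$ is. For $k=m$, we have $E_0(f_s)=f_s$ and $E_m(f_s)=M(s)f_s$.

We shall often \emph{separate exponents}. If a sum like \eqref{CT} is holomorphic at $s_1$, then so is the sum of those terms whose exponents take a given value $e$ at $s_1$. The value of this partial sum is the component of the value of the whole sum with generalized exponent $e$. Indeed, the projection onto these terms is a polynomial in one translation operator, with coefficients holomorphic at $s_1$. For example, the exponents \eqref{exp} are distinct when $k=m$ and $s=\frac m2$, and Proposition \ref{const} gives
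\begin{equation}\label{resM}
\big(\Res_{s=m/2}E(f_s)\big)^{U_{2m}}=\Res_{s=m/2}M(s)f_s .
\end{equation}

\begin{lem}\label{ind}
Let $p+q=m$ with integers $p>q\ge0$, and put $\sigma=\frac{p-q}2$.\\
1. The operator $M(s)$ has at most a simple pole at $\sigma$.\\
2. If $f_s$ and $M(s)f_s$ are both holomorphic at $\sigma$, then so is $E(f_s)$.
\end{lem}

\begin{proof}
We use induction on $m$. For $m=1$, we have $E(f_s)^{U_2}=f_s+M(s)f_s$, and both assertions follow from Proposition \ref{poles}. This also shows that $M(x)$, for $m=1$, is holomorphic at $x>\frac12$.

Let $m\ge2$. Let $f_s^\flat$ be the constant term of $f_s$ along $V_{2,2m-2}$. It is a section of $\Ind(\tau|\cdot|^{x_1}\otimes\rho_{m-1}(s+\frac12))$, and $f_s\mapsto f_s^\flat$ is injective. Define $T(s)f_s$ by taking the constant term along $V_{2m-2,2}$, applying the intertwining operator of $G_1$ which changes $x_m$ to $-x_m$, and then applying $M^{\GL}$ to move $\tau|\cdot|^{-x_m}$ to the front. This is a section of $\Ind(\tau|\cdot|^{-x_m}\otimes\rho_{m-1}(s-\frac12))$. Let $E$ and $M$ act on such sections through $G_{m-1}$. Then
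\begin{gather}
E(f_s)^{U_2}=E(f_s^\flat)+E(T(s)f_s),\label{r1}\\
(M(s)f_s)^\flat=M(s-\tfrac12)T(s)f_s,\qquad M(s+\tfrac12)f_s^\flat=T(-s)M(s)f_s.\label{r2}
\end{gather}
Here \eqref{r1} is \eqref{CT} for $k=1$. The first relation in \eqref{r2} is a factorization of the Weyl element. The second is the first, applied to $M(s)f_s$.

Consider $T(s)$ at $s=\frac{p'-q'}2$, where $p'+q'=m$, $p'\ge1$, $q'\ge0$. Here $x_m=p'-\frac12$, and $M^{\GL}$ is taken for $\Delta_{m-1}\times\tau$ at $z=2p'-1-\frac m2\ge1-\frac m2$. By Proposition \ref{GL}, $\mathcal N$ is holomorphic at this point. The $L$-functions in the numerator and the denominator are evaluated at $q'-p'+1$ and $2p'-1$, respectively. The operator of $G_1$ can have a pole only if $p'=1$, and then the denominator cancels it. Thus $T(s)$ is holomorphic if $p'\ne q',q'+1$, and has at most a simple pole if $p'=q'+1$.

Part 1 follows from the first relation in \eqref{r2}. If $p=q+1$, then $M(s-\frac12)$ is holomorphic at $\sigma$. If $p\ge q+2$, then $T(s)$ is holomorphic, and we apply induction to $(p-1,q)$.

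For part 2, we show that both terms of \eqref{r1} are holomorphic. If $q=0$, the first term is holomorphic because $\sigma+\frac12>\frac{m-1}2$. If $q\ge1$, then $T(-s)$ is holomorphic at $s=\sigma$ (take $(p',q')=(q,p)$). Hence so is $M(s+\frac12)f_s^\flat$, and we apply induction to $(p,q-1)$. The second term equals $E((M(s)f_s)^\flat)$. If $p=q+1$, this is an Eisenstein series of a holomorphic section at the point $0$. If $p\ge q+2$, then $T(s)f_s$ and $M(s-\frac12)T(s)f_s$ are both holomorphic, and we apply induction to $(p-1,q)$.

Finally, a Laurent coefficient of $E(f_s)$ is concentrated on $(\GL_2)^m$, so it vanishes if its constant term along $U_2$ does.
\end{proof}

\section{An Eisenstein series in two variables}\label{sec two}

Assume that $b\ge1$. Let $J_{\ell,b}(s,t)$ be the representation of $H(\BA)$ induced from $\Delta_\ell|\cdot|^s\otimes\Delta_b|\cdot|^t$. The operators $E^{\GL}$ and $M^{\GL}$ act on its sections through $\GL_{2m}$.

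Let $\CF_s$ be a section of $\pi_{\ell,b}(s)$, holomorphic at $\frac\ell2$. Let $\CF_s^0$ be its constant term along the Siegel radical of $G_b$. This is a section of $J_{\ell,b}(s,-\frac b2)$. By Proposition \ref{GL}, we may define
$$
\iota(\CF)=\Res_{s=\ell/2}E^{\GL}(\CF^0_s)\in\rho_m(s_0).
$$
As in \eqref{CT}, $E(\CF_s)^{U_{2m}}$ is a sum of terms indexed by $0\le j\le\ell$, and the term $j=0$ is $E^{\GL}(\CF_s^0)$. Their exponents are $\ell s-\frac{b^2}2-j(2s+\ell-j)$. At $s=\frac\ell2$, these equal $ms_0-j(2\ell-j)$. Hence, if $E(\CF_s)$ has at most a simple pole,
\begin{equation}\label{lead}
\big(\Res_{s=\ell/2}E(\CF_s)\big)^{U_{2m}}=\iota(\CF)+(\text{terms of exponent}<ms_0).
\end{equation}

\begin{prop}\label{two}
There is a holomorphic section $\Psi_s$ of $\rho_m(s)$, with $\Psi_{s_0}=\iota(\CF)$, such that the following holds.\\
1. If $\ell\le b$, then $E(\CF_s)$ has at most a simple pole at $\frac\ell2$, the series $E(\Psi_s)$ is holomorphic at $s_0$, and
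$$E(\Psi_s)\big|_{s=s_0}=2\,\Res_{s=\ell/2}E(\CF_s).$$
2. If $\ell>b$, there are a section $\CF'_t$ of $\pi_{b,\ell}(t)$, holomorphic at $\frac b2$, and functions $C_0,C_1,C_2$ on $[H]$ such that, as $x\to0$,
\begin{align*}
E(\CF_{\ell/2+x})&=C_0x^{-2}+C_1x^{-1}+O(1),\\
E(\CF'_{b/2+x})&=C_0x^{-1}+C_2+O(x),\\
E(\Psi_{s_0+x})&=C_0x^{-1}+(C_1-C_2)+O(x).
\end{align*}
Every holomorphic section $\CF'_t$ occurs in this way for some $\CF_s$.
\end{prop}

\begin{proof}
Put $x=s-\frac\ell2$ and $y=t-\frac b2$. Since $\Theta_b$ is a quotient of $\rho_b(\frac b2)$, there is a holomorphic section $\bff$ of $J_{\ell,b}(s,t)$ such that $\CF_s$ is the residue at $y=0$ of the Eisenstein series of $\bff$ on $G_b$. Put
$$
\mathbf g=yM_b(t)\bff ,
$$
where $M_b$ is the intertwining operator of $G_b$. By Lemma \ref{ind} and \eqref{resM}, $\mathbf g$ is a holomorphic section of $J_{\ell,b}(s,-t)$, and $\mathbf g|_{y=0}=\CF_s^0$.

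Only four root hyperplanes pass through $x=y=0$. We bound the order of $E(\bff)$ along each of them. For this we may take $\bff$ to be standard. It suffices to look at a generic point far out on the hyperplane, where the outer series in an induction in stages converges.

(a) Along $y=0$, there is at most a simple pole, with residue $E(\CF_s)$.

(b) Along $x=0$, there is at most a simple pole. This follows from (a) and $E(\bff)=E(M^{\GL}\bff)$.

(c) Along $x+y=0$, that is $s+t=\frac m2$, use $yE(\bff)=E(\mathbf g)=E(E^{\GL}(\mathbf g))$. By Proposition \ref{GL}, there is at most a simple pole. The function $(x+y)E^{\GL}(\mathbf g)$ is holomorphic near $x=y=0$, and its restriction to $y=-x$ is a holomorphic section $\Psi_{s_0+x}$ of $\rho_m(s_0+x)$. Approaching the origin along $y=0$, we see that $\Psi_{s_0}=\iota(\CF)$. Moreover,
\begin{equation}\label{anti}
E(\Psi_{s_0+x})=\big[y(x+y)E(\bff)\big]_{y=-x}.
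\end{equation}

(d) Along $x=y$, that is $s-t=\frac{\ell-b}2$, use $E(\bff)=E(E^{\GL}(\bff))$. By Proposition \ref{GL}, $E(\bff)$ is holomorphic along this hyperplane if $\ell>b$, and vanishes on it if $\ell\le b$.

Assume that $\ell\le b$. By (a)--(d),
$$
E(\bff)=\frac{(y-x)C(x,y)}{xy(x+y)},
$$
with $C$ holomorphic at the origin. Then $E(\CF_s)=-C(x,0)/x$, and \eqref{anti} gives $E(\Psi_{s_0+x})=-2C(x,-x)$. This proves part 1.

Assume that $\ell>b$. Now
$$
E(\bff)=\frac{C(x,y)}{xy(x+y)},\qquad C(x,y)=C_0+C_1x+C_2y+\cdots .
$$
Thus $E(\CF_s)=C(x,0)/x^2$ and $E(\Psi_{s_0+x})=C(x,-x)/x$. By Proposition \ref{GL}(1), the operator $(y-x)M^{\GL}$ is holomorphic and invertible at the origin. Hence $\bff'=(y-x)M^{\GL}\bff$ is a holomorphic section of $J_{b,\ell}(t,s)$, and every holomorphic section has this form. Let $\CF'_t$ be the residue at $x=0$ of the Eisenstein series of $\bff'$ on $G_\ell$. Then
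$$
E(\CF'_t)=\big[x(y-x)E(\bff)\big]_{x=0}=C(0,y)/y .
$$
This proves part 2.
\end{proof}

\section{Growth of the kernel functions}\label{sec growth}

We identify $y=(y_1,\dots,y_{2N})$, $y_i>0$, with a diagonal matrix in $\GL_{2N}(\BA)$, and with $\hat y\in G_N(\BA)$. In the symplectic case we always assume that all $y_i\ge1$. Put
$$
\Xi_N(y)=\prod_{i<j}\max\Big(\frac{y_i}{y_j},\frac{y_j}{y_i}\Big)^{\frac14},\qquad \Xi'_N(y)=\Xi_N(y)|y|^{\frac{N+1}2}.
$$
Below, $c$ ranges over a fixed compact set, and $\nu>0$ is arbitrarily large.

\begin{lem}\label{bound}
Let $\phi$ be a smooth vector of $\Delta_N$. Then $\phi(yc)\ll\Xi_N(y)$. If $Y$ is a nonempty proper subset of indices, $R\ge1$, and $y_i\ge Ry_j$ for all $i\in Y$, $j\notin Y$, then
$$
\phi(yc)-\phi^Y(yc)\ll\Xi_N(y)R^{-\nu}.
$$
The same holds for $\Theta_N$, with $\Xi'_N$ in place of $\Xi_N$.
\end{lem}

\begin{proof}
After conjugating by a permutation, we may assume that $y$ is decreasing, so that $yc$ lies in a Siegel set. By Proposition \ref{const}, each of the two representations has a single cuspidal exponent, along $(\GL_2)^N$, without logarithmic terms. Its product with $\delta^{1/2}$ agrees with $\Xi_N$, respectively $\Xi'_N$, on the center of this Levi subgroup. For $K$-finite $\phi$, the first bound is therefore \cite{MW95}, Lemma I.4.1. It extends to smooth vectors, since these are finite sums of convolutions of $K$-finite vectors with Schwartz functions (\cite{Wa92}, 11.8.2), and right translation by $g$ changes the constant by at most a power of $\|g\|$. The second bound follows from the first, applied to the derivatives of $\phi$, and \cite{MW95}, Lemma I.2.10.
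\end{proof}

Assume for the moment that $\ell\le m$. Embed $\GL_{2\ell}\times\GL_{2m}$ in $\GL_{2N}$ by $(g,x)=\diag(g,x)$. Let $\phi\in\Delta_N$ be unramified at $v$, and let $\eta_1$ be the element of the spherical Hecke algebra of $\GL_{2\ell}(F_v)$ with Satake transform
$$
\prod_{i=1}^{2\ell}(Z_i-z'_0),\qquad z'_0=\chi(p_v)q_v^{-\frac{b+1}2}.
$$

\begin{lem}\label{kill}
Let $Y=\{1,\dots,r\}$, $1\le r\le2\ell$. Then $(\eta*\theta)^Y$ vanishes on $G(\BA)\times H(\BA)$, and $(\eta_1*\phi)^Y$ vanishes on $P_{2\ell,2m}(\BA)$.
\end{lem}

\begin{proof}
We may assume that $r=2j$. The function $g\mapsto\theta^Y(g,h)$ is left invariant under the radical $U_r(\BA)$ of $G$. By Proposition \ref{const}, it transforms under $\GL_r(\BA)$ according to $\delta^{1/2}\Delta_j|\cdot|^{b+j/2}$, where $\delta$ is the modulus character in $G$. One of the Satake parameters of $\Delta_j|\cdot|^{b+j/2}$ at $v$ is $z_0$. The operator $\eta$ acts through its constant term on the Levi subgroup, and \eqref{eta} vanishes identically when one variable is $z_0$. This proves the first assertion.

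For $u\in V_{2\ell,2m}(\BA)$, the same argument applies to $g\mapsto\phi^Y(u(g,x))$. The representation of $\GL_r(\BA)$ is now $\Delta_j|\cdot|^{(b+j)/2}$, which has the Satake parameter $z'_0$.
\end{proof}

By reduction theory, every point of $[\GL_{2\ell}]$ or of $[G]$ has a representative $zc$ with $z_1\ge\dots\ge z_{2\ell}$. For $G$, also $z_{2\ell}\ge1$. Integrals are estimated by integrating in $z$ against $\delta_B^{-1}(z)d^\times z$, where $B$ is the Borel subgroup. We have
\begin{equation}\label{dens}
\Xi_\ell(z)^2\delta_B^{-1}(z)=\delta_B^{-1/2}(z),\qquad \Xi'_\ell(z)^2\delta_B^{-1}(z)|z|^n=\prod_{i=1}^{2\ell}z_i^{\,n-2\ell+i-\frac12},
\end{equation}
for $\GL_{2\ell}$ and for $G$, respectively. The first function is integrable over $|z|=1$. In the second, the sum of the first $r$ exponents is $r(n-2\ell+\frac r2)$, so it is integrable when $n<\ell$.

Let $1\le k\le m$, let $\hat t$ be as in Section \ref{sec siegel}, with $t\ge1$, and put $\kappa=k(2N-k+1)$. For $x,h$ in compact sets, Lemma \ref{bound} gives
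\begin{align}
\phi(zc,x)&\ll\Xi_\ell(z)|z|^{-\frac m2}\prod_i\max(1,z_i)^m,\label{b1}\\
\theta(zc,\hat th)&\ll t^\kappa\,\Xi'_\ell(z)|z|^{m-k}\prod_i\max(1,z_i/t)^k.\label{b2}
\end{align}
These hold for all $\ell,m$. Suppose that $z_1>t$, and put $z_{2\ell+1}=t$. Then there is $r\le2\ell$ with $z_r\ge(z_1/t)^{1/2\ell}\max(z_{r+1},t)$. Apply Lemmas \ref{bound} and \ref{kill} with $Y=\{1,\dots,r\}$, taking $t=1$ in the case of $\GL_{2N}$. For $\ell\le m$, we get
\begin{align}
(\eta_1*\phi)(zc,x)&\ll\Xi_\ell(z)|z|^{-\frac m2}\max(1,z_1)^{-\nu},\label{b3}\\
(\eta*\theta)(zc,\hat th)&\ll t^\kappa\,\Xi'_\ell(z)|z|^{m-k}.\label{b4}
\end{align}

\begin{prop}\label{limit}
If $\ell>m$, then \eqref{I} converges absolutely; put $\mathcal I=I(\theta,\varphi)$. If $m\ge2\ell$, put $\mathcal I=B_{-1}(\theta,f)$. In both cases, for $1\le k\le m$ with $m-k<\ell$,
$$
\lim_{t\to\infty}t^{-\kappa}\,\mathcal I^{U_{2k}}(\hat th)=\int_{[G]}\theta^{X_k}(g,h)\varphi(g)\,dg .
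$$
For $k=m$, the right hand side is $\Phi(\theta,\varphi)(h)$.
\end{prop}

\begin{proof}
By Proposition \ref{const}, $\theta^{X_k}(g,\hat th)=t^\kappa\theta^{X_k}(g,h)$. By Lemma \ref{bound}, $t^{-\kappa}\theta(g,\hat th)$ tends to $\theta^{X_k}(g,h)$, locally uniformly in $(g,h)$.

If $\ell>m$, then \eqref{b2} is $O(t^\kappa\Xi'_\ell(z)|z|^m)$. By \eqref{dens}, the integral \eqref{I} converges absolutely, and dominated convergence applies to $t^{-\kappa}\mathcal I(\hat th)$.

If $m\ge2\ell$, then $\mathcal I=P(\frac\ell2)^{-1}I(\eta*\theta,\varphi)$, and dominated convergence applies by \eqref{b4} and \eqref{dens}. The integral of $\theta^{X_k}(\cdot,h)\varphi$ converges absolutely, because it is of the form \eqref{I} for the pair $(\ell,m-k)$. We may therefore transfer $\eta$ to $\varphi$ in the limit, where it acts by $P(\frac\ell2)$.

In both cases the convergence is locally uniform in $h$, and the limit is left $U_{2k}(\BA)$-invariant. So we may average over $[U_{2k}]$.
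\end{proof}

\section{The section $\CF(\theta,f_s)$ and the Siegel-Weil section}\label{sec section}

In this section $\ell\le m$. For $\phi\in\Delta_N$ and $D\in M_{2m\times2\ell}(F)$, let $\phi^D$ be the Fourier coefficient of $\phi$ along $V_{2\ell,2m}$ with respect to $\psi(\tr(yD))$. For $\phi'\in\Delta_\ell$, define
\begin{equation}\label{Z}
Z(s,\phi,\phi')=\int_{[\GL_{2\ell}]}\ \sum_{\mathrm{rank}D=2\ell}\phi^D(g,1)\,\phi'(g)|g|^{s+\frac b2}\,dg .
\end{equation}

\begin{prop}\label{tate}
The sum and the integral \eqref{Z} converge absolutely for $\mathrm{Re}(s)$ large. They continue meromorphically to a neighborhood of $\mathrm{Re}(s)\ge\frac\ell2$. The only possible pole in this half plane is a simple pole at $\frac\ell2$, with residue
$$
\int_{[\GL_{2\ell}]^1}\phi^X(g,1)\phi'(g)\,dg .
$$
\end{prop}

\begin{proof}
By the Dixmier-Malliavin lemma, $|\phi^D(g,1)|\le\|g\|^A\beta(Dg)$ for some $A$ and some Schwartz function $\beta$. The first column of a matrix of rank $2\ell$ is nonzero. Hence the sum of the absolute values at $g=zc$ is $O(|z|^{-A'}\max(1,z_1)^{-\nu})$, with $A'$ fixed. This gives the convergence.

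Choose $v$ where $\phi$ and $\phi'$ are unramified. We claim that $(\eta_1*\phi)^D(g,1)=0$ if $D$ has rank $2\ell-r$, $r\ge1$. Using $\GL_{2\ell}(F)$, we may assume that $D=(0,D_2)$, where $D_2$ has $2\ell-r$ independent columns. Expand further along $V_{r,2\ell-r}\subset\GL_{2\ell}$. A nontrivial character, given by $D_1\ne0$, contributes zero by Proposition \ref{orbit}, since $D_2D_1\neq0$. The trivial character contributes a Fourier coefficient of $(\eta_1*\phi)^{\{1,\dots,r\}}$, which is zero by Lemma \ref{kill}. This proves the claim.

Let $p(s)$ be the eigenvalue of $\eta_1$ on $\Delta_\ell|\cdot|^{-s-b/2}$. For $\mathrm{Re}(s)\ge\frac\ell2$, the Satake parameters of this representation have absolute value larger than $1$, while $|z'_0|<1$. Hence $p(s)\ne0$ there. By the claim,
\begin{gather*}
p(s)Z(s,\phi,\phi')=Z(s,\eta_1*\phi,\phi')=\int_0^\infty W(\lambda)\lambda^{s-\frac\ell2}d^\times\lambda,\\
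W(\lambda)=\lambda^{\frac m2}\int_{[\GL_{2\ell}]^1}(\eta_1*\phi)(\lambda^{1/2\ell}g,1)\phi'(g)\,dg .
\end{gather*}
By \eqref{b3} and \eqref{dens}, $W(\lambda)$ is rapidly decreasing as $\lambda\to\infty$.

The function $g\mapsto\phi^X(g,1)$ lies in $\Delta_\ell|\cdot|^{-m/2}$. Hence, if we replace $\eta_1*\phi$ by $(\eta_1*\phi)^X$ in $W(\lambda)$, we get the constant
$$
W_0=p(\tfrac\ell2)\int_{[\GL_{2\ell}]^1}\phi^X(g,1)\phi'(g)\,dg .
$$
Let $\lambda\to0$, and write $g=zc$ with $|z|=1$. Where $z_1\le\lambda^{-1/4\ell}$, all entries of $\lambda^{1/2\ell}z$ are at most $\lambda^{1/4\ell}$. By Lemma \ref{bound}, with $Y=X$, this region contributes $O(\lambda^\nu)$ to $W(\lambda)-W_0$. Where $z_1>\lambda^{-1/4\ell}$, both integrands, multiplied by $\delta_B^{-1}(z)$, are $O(\delta_B^{-1/2}(z))$. Since $\delta_B(z)\ge z_1$, this region contributes $O(\lambda^\varepsilon)$ for some $\varepsilon>0$. Thus $W(\lambda)=W_0+O(\lambda^\varepsilon)$, and the proposition follows.
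\end{proof}

When $b=0$, we put $\CF_s^0=\CF_s$ and let $E^{\GL}$ be the identity, so that $\iota(\CF)=\Res_{s=\ell/2}\CF_s$.

\begin{prop}\label{ident}
At $s=\frac\ell2$, the section $\CF_s=\CF(\theta,f_s)$ is holomorphic if $b\ge1$, and has at most a simple pole if $b=0$. In both cases,
$$\iota(\CF)=\Phi(\theta,\varphi).$$
\end{prop}

\begin{proof}
We may assume that $f_s$ is standard. Write $f_s(\hat gk)=|g|^{s+\ell+\frac12}f_k(g)$, with $f_k\in\Delta_\ell$. The integrals over $K_\ell$ below are finite sums, by $K_\ell$-finiteness.

By Proposition \ref{const}, for $x\in G_N(\BA)$ we can write
$$
\theta^{U_{4\ell}}(\hat yx)=|y|^{m+\frac12}\tilde\phi_x(y),\qquad \theta^{U_{2N}}(\hat yx)=|y|^{\frac{N+1}2}\phi_x(y),
$$
with $\tilde\phi_x\in\Delta_{2\ell}$ and $\phi_x\in\Delta_N$. For the pair $(\ell,\ell)$, the matrices $D$ in \eqref{Z} form one free orbit of $\GL_{2\ell}(F)$. So the Iwasawa decomposition in \eqref{F} gives
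\begin{equation}\label{FZ}
\CF_s(h)=\int_{K_\ell}Z(s+b,\tilde\phi_{(k,h)},f_k)\,dk,
\end{equation}
where $Z$ is taken for the pair $(\ell,\ell)$. The first assertion now follows from Proposition \ref{tate}.

Let $D_0=\binom{I_{2\ell}}0$. By Proposition \ref{orbit}, $\phi^{D_0}$ equals its constant term along $V_{4\ell,2b}$. Therefore, for $\gamma\in\GL_{2m}(F)$,
$$
\CF_s^0(\hat\gamma h)=\int_{K_\ell}\int_{\GL_{2\ell}(\BA)}\phi^{D_0}_{(k,h)}(g,\gamma)f_k(g)|g|^{s+\frac b2}\,dg\,dk .
$$
Each matrix of rank $2\ell$ has the form $\gamma^{-1}D_0\alpha$, for a unique $\alpha\in\GL_{2\ell}(F)$, once $\gamma$ is taken from a set of representatives for $P_{2\ell,2b}(F)\backslash\GL_{2m}(F)$. Summing over $\gamma$, we get
$$
E^{\GL}(\CF_s^0)(h)=\int_{K_\ell}Z(s,\phi_{(k,h)},f_k)\,dk .
$$
Apply Proposition \ref{tate}. The constant term $\phi^X_x$ comes from the constant term of $\theta$ attached to the flag $X\subset\{1,\dots,2N\}$. This is also the constant term of $\theta^X$ along the Siegel radical of $G$. Hence
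\begin{equation}\label{pair}
\iota(\CF)(h)=\langle\vartheta^{U_{2\ell}},f_{\ell/2}\rangle,\qquad \vartheta=\theta^X(\cdot,h)\in\Theta_\ell ,
\end{equation}
where
$$
\langle f',f\rangle=\int_{K_\ell}\int_{[\GL_{2\ell}]^1}f'(\hat gk)f(\hat gk)\,dg\,dk
$$
is the invariant pairing between $\rho_\ell(-s)$ and $\rho_\ell(s)$.

Write $\vartheta=\Res_{s=\ell/2}E(f'_s)$. The adjointness relation $\langle M(s)f'_s,f_s\rangle=\langle f_s',M(s)f_s\rangle$ and \eqref{resM} show that \eqref{pair} equals $\langle f'_{\ell/2},\varphi^{U_{2\ell}}\rangle$. So it depends only on $\vartheta$ and $\varphi$, and defines an invariant bilinear form on $\Theta_\ell$. By irreducibility, it equals $c_\ell\int_{[G]}\vartheta\varphi$, for a constant $c_\ell$ which does not depend on $m$. Thus $\iota(\CF)=c_\ell\Phi(\theta,\varphi)$ for all $m\ge\ell$.

To find $c_\ell$, take $m=2\ell$. By \eqref{GS} and \eqref{lead}, the limit in Proposition \ref{limit}, for $k=m$, is $\iota(\CF)$. It is also $\Phi(\theta,\varphi)$, which is not identically zero. Hence $c_\ell=1$.
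\end{proof}

Let $\CF^*(\theta,f)$ be the value of $\CF(\theta,f_s)$ at $s=\frac\ell2$ if $b\geq1$, and its residue there if $b=0$.

\begin{prop}\label{onto}
The elements $\CF^*(\theta,f)$ span the $K_m$-finite part of $\pi_{\ell,b}(\frac\ell2)$.
\end{prop}

\begin{proof}
Let $\Lambda$ be a $K_m$-finite vector of the contragredient representation which annihilates all $\CF^*(\theta,f)$. We must show that $\Lambda=0$. Since $\Lambda$ and $f$ are $K$-finite, we may allow $\theta$ to be any smooth vector. For a $K$-finite $\phi'\in\Delta_\ell$, put
$$
\mathcal Z_s(\theta,\phi')(h)=\int_{\GL_{2\ell}(\BA)}\theta^\psi(\hat g,h)\phi'(g)|g|^{s-\ell-\frac12}\,dg .
$$
This is the integrand of \eqref{FZ} at $k=1$, with $\phi'$ in place of $f_k$. Let $\mathcal Z^*$ be its value, or residue, at $\frac\ell2$. The proof of Proposition \ref{tate} expresses $\mathcal Z^*$ by absolutely convergent integrals of $\theta$, so it is continuous in $\theta$ by the Banach-Steinhaus theorem. Letting $f$ concentrate at the identity coset of $Q_{2\ell}\backslash G$, we get $\langle\mathcal Z^*(\theta,\phi'),\Lambda\rangle=0$.

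Let $S$ be a large finite set of places, and take $\theta,\phi'$ unramified outside $S$. Let $\mathcal W_\theta(x)\in\Theta_b$ be the function $g'\mapsto\theta^\psi(g'x)$ on $G_b(\BA)$. By the unramified computation (\cite{GS22}, Theorem 6.2), $\langle\mathcal Z_s(\theta,\phi'),\Lambda\rangle$ is the product of
$$
\prod_{i=1}^\ell L^S\big(s+b+i-\tfrac\ell2,\tau\times\tau\big)
$$
and
\begin{equation}\label{semi}
\int_{K_{m,S}}\int_{\GL_{2\ell}(F_S)}\big\langle g\phi'\otimes \mathcal W_\theta(\hat g,k),\Lambda(k)\big\rangle|g|^{s-\ell-\frac12}\,dg\,dk .
\end{equation}
At $s=\frac\ell2$, the product of $L$-functions has a nonzero value if $b\ge1$, and a simple pole if $b=0$.

Convolve $\theta$ with a Schwartz function on the radical $U_{2\ell}(F_S)$ of $G_N$. This multiplies the integrand of \eqref{semi} by $\beta(k^{-1}\binom{I_{2\ell}}0g)$, where $\beta$ is an arbitrary Schwartz function on $M_{4m\times2\ell}(F_S)$. Take $\beta$ with compact support in the set of matrices of full rank. Then \eqref{semi} is entire, and so it must vanish at $s=\frac\ell2$. The integrand depends only on the matrix $k^{-1}\binom{I_{2\ell}}0g$. This follows from the equivariance of $\theta^\psi$ under the diagonal $\GL_{2\ell}$, as in the proof of \cite{GS22}, Theorem 6.1. Since $\beta$ is arbitrary, the integrand vanishes identically. In particular,
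$$
\langle\phi'\otimes \mathcal W_\theta(1,k),\Lambda(k)\rangle=0\qquad(k\in K_{m,S}).
$$
By Propositions \ref{const} and \ref{orbit}, $\mathcal W_\theta$ is not identically zero for $S$ large. By irreducibility, as $\theta$ varies, the vectors $\mathcal W_\theta(1,k)$ are dense in the part of $\Theta_b$ which is unramified outside $S$. Hence $\Lambda=0$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{second}}

\subsection{The range $\frac m2\le\ell\le m$.}
By Proposition \ref{poles}, the right hand sides in parts 2 and 3 of Theorem \ref{main} depend only on $\Psi_{s_0}$. Similarly, changing the section through $\Phi$ changes the coefficient $A_0$ by an element of $\mathcal R$. So we may use any convenient section.

If $\ell=m$, take $\Psi_s=(s-s_0)\CF(\theta,f_s)$. By Proposition \ref{ident}, it is holomorphic and $\Psi_{s_0}=\Phi$. By \eqref{GS}, $E(\Psi_s)=(s-s_0)\CE(\theta,f_s)$. This gives the first and second term identities. By Proposition \ref{onto}, the forms $B_{-2}$ span the $K_m$-finite part of $\Theta_m$.

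If $\frac m2\le\ell<m$, apply Proposition \ref{two} to $\CF(\theta,f_s)$. By \eqref{GS} and Proposition \ref{ident}, this gives parts 2 and 3 of Theorem \ref{main}.

Let $\frac m2<\ell<m$. Then $C_0=B_{-2}(\theta,f)$ and $C_1=B_{-1}(\theta,f)$. The section $\CF'_t$ lies in a finite sum of $K_m$-isotypic subspaces, which is finite dimensional. By Proposition \ref{onto} for the pair $(b,m)$, this space has a basis consisting of values $\CF^*(\theta'_j,f'_j)$. Hence, near $t=\frac b2$, $\CF'_t$ is a combination of the sections $\CF(\theta'_j,f'_{j,t})$ with holomorphic coefficients. We absorb these coefficients in $f'_{j,t}$. Then $C_0=\sum_jB_{-1}(\theta'_j,f'_j)$ and $C_2=\sum_jB_0(\theta'_j,f'_j)$, and the two identities of Theorem \ref{second}(2) follow. The equality of the two spaces follows from the last assertion of Proposition \ref{two}, and from Proposition \ref{onto} for both pairs.

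Whenever $m\ge2\ell$, Proposition \ref{limit} shows that $B_{-1}(\theta,f)\ne0$ if $\Phi(\theta,\varphi)\ne0$. This gives the nonvanishing in parts 3 and 4 of Theorem \ref{main}. Applied to $(b,m)$, it gives the nonvanishing of the space above, and hence that in part 2. The proof of Theorem \ref{second} is complete.

\subsection{The range $\ell<\frac m2$.}\label{sec neg}
For $k=m$ and $s=s_0$, the exponents \eqref{exp} are $ms_0+j(j-2\ell)$. The largest is $-ms_0$, and it is attained only by $j=m$. Separating exponents, we see that the order of the pole of $E(\Psi_s)$ at $s_0$ is at least that of $M(s)\Psi_s$. If $E(\Psi_s)$ is holomorphic, then the value of $M(s)\Psi_s$ is the component of exponent $-ms_0$ in the constant term of $E(\Psi_s)|_{s=s_0}$. By \eqref{lead}, $B_{-1}(\theta,f)$ has no such component. This proves the converse statement in part 4.

Propositions \ref{two} and \ref{ident} provide one section $\Psi'_s$ through $\Phi$ for which $E(\Psi'_s)$ is holomorphic at $s_0$, with value $2B_{-1}(\theta,f)$. By what we have just proved, it is admissible. Let $\Psi_s$ be any admissible section through $\Phi$, and put $\Psi''_s=(\Psi_s-\Psi'_s)/(s-s_0)$. Both $\Psi''_s$ and $M(s)\Psi''_s$ are holomorphic at $s_0$. Apply Lemma \ref{ind}(2), with $(p,q)=(b,\ell)$, to the section $M(-s)\Psi''_{-s}$. By the functional equation, $E(\Psi''_s)$ is holomorphic at $s_0$. Hence $E(\Psi_s)-E(\Psi'_s)$ vanishes there. Finally, $E(\Psi^*_s)=(s+s_0)^{-1}E(\Psi_{-s})$, which gives the second equality of part 4.

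\subsection{The range $\ell>m$.}
The convergence and the nonvanishing follow from Proposition \ref{limit}. On each $K_m$-isotypic subspace, both sides of the identity are continuous in $\theta$. So we may assume that $\theta$ is $K_N$-finite.

Choose $m'>2\ell$ and put $k=m'-m$. By Proposition \ref{const}, there is a $K_{\ell+m'}$-finite $\theta'\in\Theta_{\ell+m'}$ such that $(\theta')^{X_k}$ restricts to $\theta$ on $G_N(\BA)$. By part 4 for the pair $(\ell,m')$, we have $2B_{-1}(\theta',f)=E(\Psi'_s)|_{s=s'_0}$, where $s_0'=\ell-\frac{m'}2$ and $\Psi'_s$ is holomorphic. Take the constant term along $U_{2k}\subset G_{m'}$, and restrict it to $H(\BA)$.

By Proposition \ref{limit}, the component of this constant term on which $\hat t$ acts with generalized eigenvalue $t^\kappa$ is $2I(\theta,\varphi)$. In \eqref{CT}, this eigenvalue corresponds to $j=0$. At $s'_0$, the exponent of the $j$-th term differs from that of the term $j=0$ by $-j(2\ell-m-j)$. Hence
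$$
2I(\theta,\varphi)=\big[E_0(\Psi'_s)+E_{2\ell-m}(\Psi'_s)\big]_{s=s'_0}.
$$
Put $s=s'_0+x$. The first term is the Eisenstein series of a holomorphic section of $\rho_m(s_0+x)$. It is holomorphic, since $s_0>\frac m2$. Therefore the second term is holomorphic as well. It is the Eisenstein series of a meromorphic section of $\rho_m(-s_0+x)$, and hence, by the functional equation, of a meromorphic section of $\rho_m(s_0-x)$.

For $k=m$ and $s=s_0$, the exponents \eqref{exp} are $ms_0-j(2\ell-j)$, and only $j=0$ gives $ms_0$, the largest one. Separating exponents, we find that the last section is holomorphic. We conclude that $I(\theta,\varphi)=E(\Psi_s)|_{s=s_0}$ for some holomorphic section $\Psi_s$, and that $\Psi_{s_0}$ is the leading term of $I(\theta,\varphi)^{U_{2m}}$. By Proposition \ref{limit}, $\Psi_{s_0}=\Phi(\theta,\varphi)$. Since $E$ is holomorphic at $s_0$ on all holomorphic sections, its value does not depend on the choice of the section through $\Phi(\theta,\varphi)$. This completes the proof of Theorem \ref{main}.

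\section{Proof of Theorem \ref{counter}: Standard sections need not be admissible}

Put $x=s-s_0$ and $r=|\Sigma|$. Factor $\rho_m(s)=\rho_\Sigma(s)\otimes\rho^\Sigma(s)$ and $M(s)=M_\Sigma(s)\otimes M^\Sigma(s)$, where $M_\Sigma$ is the product of the unnormalized local operators $M_v$, $v\in\Sigma$. The operator $M_\Sigma(s)$ does not vanish at any point. Indeed, on a suitable section supported in the big cell, its value at the identity is a nonzero vector independent of $s$.

\begin{lem}\label{plan}
For $v\in\Sigma$, the scalar $j_v(s)=M_v(-s)M_v(s)$ has a zero of order two at $s_0$.
\end{lem}

\begin{proof}
Note that $\omega_v^2=1$. At $s=s_0$, the representation $\Delta_{m,v}|\cdot|^s$ is a subquotient of the principal series induced from characters $\omega_v|\cdot|^{y_i}$, $1\le i\le2m$. Among the $y_i$, each integer strictly between $-b$ and $\ell$ occurs twice, and $-b$, $\ell$ occur once.

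By multiplicativity (\cite{W03}, IV.3), $j_v$ is the product of the corresponding functions for $\mathrm{SL}_2$, over the roots of $U_{2m}$. The characters that occur are $|\cdot|^{y_i+y_j}$, $i<j$, and $\omega_v|\cdot|^{y_i}$. For real $y$, the function of $\mathrm{SL}_2$ at $|\cdot|^y$ has a double pole at $y=0$, simple zeros at $y=\pm1$, and no other zeros or poles. At $\omega_v|\cdot|^y$, with $\omega_v\ne1$, it has no real zeros or poles.

Since $b\ge\ell+2$, the numbers of pairs $i<j$ with $y_i+y_j=1,0,-1$ are $4\ell-2$, $4\ell-1$, $4\ell+2$, respectively. They contribute the order
$$
(4\ell-2)+(4\ell+2)-2(4\ell-1)=2 .
$$
The remaining characters contribute nothing if $\omega_v\ne1$. If $\omega_v=1$, then $\ell\ge2$, so each of $1,0,-1$ occurs twice, and they contribute $2+2-4=0$.
\end{proof}

For $v\in\Sigma$, let $\mathcal C_v$ be the algebra of locally constant functions on $Q_{2m}(F_v)\backslash H(F_v)$. It acts on $\rho_\Sigma(s_0)$ by multiplication.

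\begin{lem}\label{spread}
Let $R'$ be an $H(F_\Sigma)$-submodule of $\rho_\Sigma(s_0)$, and let $R''$ be the span of $\mathcal C_v\cdot R'$. If $M_\Sigma(s)\Phi_s=O(x^e)$ for all $\Phi\in R'$, then $M_\Sigma(s)\Phi_s=O(x^{e-1})$ for all $\Phi\in R''$.
\end{lem}

\begin{proof}
For $g\in H(F_v)$, put $c_g(h)=\log a(hg)-\log a(h)$. This is an element of $\mathcal C_v$, and it is not constant for suitable $g$. The functions $c_g$ and $1$ span an invariant subspace, since $c_g(hg')=c_{g'g}(h)-c_{g'}(h)$. The quotient $\mathcal C_v/\BC$ is a generalized Steinberg representation, and is irreducible (\cite{BW00}, X.4.11). Hence these functions span $\mathcal C_v$.

The order of the pole of $M_\Sigma(s)$ is bounded. Let $e'$ be the least order of $M_\Sigma(s)\Phi_s$, for $\Phi\in R''$, and let $\mathcal M$ be the coefficient of $x^{e'}$. This is a nonzero linear map on $R''$. Suppose that $e'\le e-2$. Then $\mathcal M$ vanishes on $R'$.

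Let $\Phi\in R'$. The right translate by $g$ of the standard section $(g^{-1}\Phi)_s$ is $\exp(xc_g)\Phi_s$. Since $M_\Sigma(s)$ commutes with $g$, we get
$$
M_\Sigma(s)\big((\exp(xc_g)-1)\Phi_s\big)=O(x^e).
$$
All $c_g^n\Phi$ lie in $R''$. So the coefficient of $x^{e'+1}$ on the left is $\mathcal M(c_g\Phi)$, and it must be zero. Thus $\mathcal M$ vanishes on $\mathcal C_v\cdot R'$, a contradiction.
\end{proof}

We now prove the theorem. Let $R$ be the span of all $\Phi(\theta,\varphi)$. It is a nonzero $H(F_\Sigma)$-submodule of $\rho_m(s_0)$. Suppose that the theorem is false, so that
$$
M(s)\Phi_s=O(x^{2-r})\qquad(\Phi\in R).
$$
By Lemma \ref{ind}(1), $M(-s)$ has at most a simple pole at $s=s_0$. Since $M_\Sigma(-s)$ does not vanish, the same is true for $M^\Sigma(-s)$. Also, $M(-s)M(s)=1$, and hence
$$
M^\Sigma(-s)M^\Sigma(s)=\prod_{v\in\Sigma}j_v(s)^{-1}.
$$
Apply $1\otimes M^\Sigma(-s)$ to $M(s)\Phi_s$. By Lemma \ref{plan},
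$$
(M_\Sigma(s)\otimes1)\Phi_s=O(x^{2-r-1+2r})=O(x^{r+1}).
$$
Let $R_\Sigma\subset\rho_\Sigma(s_0)$ be spanned by the contractions of the elements of $R$ with linear forms on the second factor. It is a nonzero submodule, and $M_\Sigma(s)\Phi_s=O(x^{r+1})$ for all $\Phi\in R_\Sigma$.

Apply Lemma \ref{spread} once for each $v\in\Sigma$. We get $M_\Sigma(s)\Phi_s=O(x)$ on the span of the products of $R_\Sigma$ with all locally constant functions on $Q_{2m}(F_\Sigma)\backslash H(F_\Sigma)$. The values of the elements of $R_\Sigma$ at any given point fill the irreducible representation $\Delta_{m,\Sigma}$. By a partition of unity, this span is therefore all of $\rho_\Sigma(s_0)$. So $M_\Sigma(s)$ vanishes at $s_0$, which is impossible.

Hence, for some $\Phi=\Phi(\theta,\varphi)$, the order of $M(s)\Phi_s$ is at most $1-r\le0$, and $\Phi_s$ is not admissible. Since $\Phi\ne0$, we have $B_{-1}(\theta,f)\neq0$. The remaining assertions follow from the first paragraph of Section \ref{sec neg}. This proves Theorem \ref{counter}.

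\end{document}
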